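\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\Large\bf Existence and stability of back-reacted vacuum expectation value profiles in the generalized Randall-Sundrum model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\begin{abstract}
The generalized Randall-Sundrum model allows both branes to have positive tension when their induced cosmological constant is negative. We study the vacuum expectation value (VEV) profiles of a bulk scalar in this regime for an arbitrary convex bulk potential, exactly in the brane curvature and with full back reaction. We prove that under Dirichlet and Neumann boundary conditions every scalar mode of every profile obeys $m^2>-2/\ell^2$, where $\ell$ is the AdS radius of the branes. All these profiles are therefore linearly stable, including those with a turning point, which are unstable on flat and de Sitter branes. The constant $-2$ is optimal. The bound extends to brane potentials $U\geq0$ for which $U^{2/3}$ is convex.\\
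We also find a necessary and sufficient condition on the branes for a back-reacted Goldberger-Wise vacuum to exist, and show that it guarantees a vacuum without tachyons.
\end{abstract}

\newpage
\section{Introduction}
A warped extra dimension can explain the large ratio between the Planck scale and the weak scale. In the model of Randall and Sundrum (RS) \cite{RS}, two flat $3$-branes bound a slice of five-dimensional anti-de Sitter (AdS) space, and the visible brane has negative tension. Goldberger and Wise (GW) \cite{GW} fixed the distance between the branes by means of a bulk scalar field, whose back reaction was included in \cite{DFGK}. If the branes are themselves AdS, both tensions may be positive \cite{KR,KMP,DMS}. In the absence of a scalar the radion then has $m^2=4/\ell^2$, where $\ell$ is the AdS radius of the branes \cite{CF}.

The GW mechanism in this generalized RS model was considered in \cite{KMS}. Haba, Oda and Takahashi \cite{HOT} obtained the VEV profiles of the scalar on flat branes for the four combinations of Dirichlet $(D)$ and Neumann $(N)$ boundary conditions (BCs). Tofighi, Moazzen and Farokhtabar \cite{TMF} extended these profiles to curved branes. They found marked departures from the RS profiles for a visible brane of positive tension, and argued that the GW mechanism works with Dirichlet BCs. Their calculation neglects the back reaction and does not examine fluctuations. It is also of first order in $\omega^2e^{2ky}$, where $\omega=1/k\ell$, $k$ is the bulk curvature scale and $y$ is the distance from the hidden brane. This parameter is about $4$ at the minimum of the warp factor, and a visible brane of positive tension lies beyond that minimum. Later studies of the modulus on curved branes use four-dimensional effective potentials \cite{BS,KS}.

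Two general results with back reaction are closest to ours. For flat branes and a monotonic warp factor, Lesgourgues and Sorbo \cite{LS} gave a necessary and sufficient stability criterion. It excludes every profile with a turning point. Frolov and Kofman \cite{FK} reduced the fluctuations of de Sitter (dS) branes to a Sturm-Liouville problem. Continued to AdS branes, their equation gives $m^2>4/\ell^2$ for $(D,D)$ profiles without a turning point. But the $(D,D)$ profiles plotted in \cite{TMF} have equal boundary values, so they do have a turning point, and there this equation is singular. For smooth AdS walls without branes, stability is known for particular solutions \cite{KKS,DGWL} and when an adapted superpotential exists \cite{FNSS}.

Our purpose is to decide when the profiles between two branes of non-negative tension exist, and whether they are stable, with no expansion in the curvature or in the VEV. We obtain the optimal bound $m^2>-2/\ell^2$, which lies above the Breitenlohner-Freedman (BF) bound $-9/(4\ell^2)$ \cite{BF}, and the exact range of parameters for which a vacuum exists. To our knowledge neither was known before.

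The plan is as follows. Section 2 contains the model and its fluctuation equations. In section 3 we prove the bound without brane localized potentials, and in section 4 we include them. Section 5 deals with existence and the GW mechanism, and section 6 lists our conclusions. Two inequalities for the background are derived in the appendix.

\section{The generalized Randall-Sundrum model with back reaction}
We consider a real scalar on $S^1/Z_2$, with branes at $y=0$ and $y=L$. In units $8\pi G_5=1$ the action is
\begin{equation}
S=\int d^5x\sqrt{-G}\Big[\frac R2-\frac12(\partial\phi)^2-V(\phi)\Big]-\sum_{i=0,L}\int d^4x\sqrt{-\gamma_i}\,U_i(\phi).
\end{equation}
The potentials are smooth and include the bulk cosmological constant and the brane tensions. A subscript $\phi$ denotes $d/d\phi$ and a prime denotes $d/dy$. We assume throughout that
\begin{equation}\label{convex}
V_{\phi\phi}\geq0 .
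\end{equation}
The potential of \cite{GW,TMF} is the special case $V=-6k^2+\frac12M^2\phi^2$.

The background consists of a profile $\phi(y)$ and the metric
\begin{equation}
ds^2=a(y)^2g_{\mu\nu}dx^\mu dx^\nu+dy^2,\qquad R_{\mu\nu}(g)=3Kg_{\mu\nu},
\end{equation}
where $g$ is maximally symmetric, $0<L<\infty$ and $a>0$ on $[0,L]$. With $h=a'/a$ and $p=\phi'$ the field equations are
\begin{equation}\label{bg}
p'=V_\phi-4hp,\qquad h'=-\frac K{a^2}-\frac{p^2}3,\qquad h^2=\frac K{a^2}+\frac{p^2}{12}-\frac V6 .
\end{equation}
We shall need three of their consequences,
\begin{align}
h'&=-h^2-\tfrac14p^2-\tfrac16V,\label{hprime}\\
(a^4p')'&=a^4(V_{\phi\phi}-4h')\,p,\label{ppp}\\
(a^4pV_\phi)'&=a^4(V_\phi^2+V_{\phi\phi}\,p^2)\geq0 .\label{mono}
\end{align}
The junction conditions for the metric are
\begin{equation}\label{israel}
h(0)=-\tfrac16U_0,\qquad h(L)=\tfrac16U_L ,
\end{equation}
and we call the value of $U_i$ on the solution the tension of the brane. At a Dirichlet brane $\phi=v_i$ is prescribed and the tension is a given number $T_i$. At a Neumann brane
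\begin{equation}\label{neumann}
p(0)=\tfrac12U_{0,\phi}\qquad\text{or}\qquad p(L)=-\tfrac12U_{L,\phi}.
\end{equation}
Integrating $h'$ gives the sum rule \cite{GKL}
\begin{equation}\label{sumrule}
U_0+U_L=-\int_0^L\Big(\frac{6K}{a^2}+2p^2\Big)dy .
\end{equation}
Hence non-negative tensions force $K<0$, unless $p$, $K$ and both tensions vanish. For $K<0$ we write $K=-1/\ell^2$, and we rescale $a$ so that $K=-1$. Masses are then measured in units of $1/\ell$. The product $m^2\ell^2$ is the same for observers on either brane.

The graviton modes obey $-(a^4f')'=m^2a^2f$ with $f'=0$ at the branes, so they have $m^2\geq0$. As in \cite{LS,FK}, stability is decided by the scalar sector. In longitudinal gauge the branes are not displaced, and a scalar mode is
\begin{equation}
ds^2=a^2(1-FY)g_{\mu\nu}dx^\mu dx^\nu+(1+2FY)dy^2,\qquad\delta\phi=\chi Y ,
\end{equation}
where $F$ and $\chi$ depend on $y$ and $\Box_gY(x)=m^2Y(x)$. We define $P=\chi'-pF$ and
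\begin{equation}
\mu=-\tfrac32(m^2+4K).
\end{equation}
The linearized equations are
\begin{align}
\chi'&=P+pF,\label{e1}\\
P'&=-4hP+\Big(V_{\phi\phi}+\frac43p^2-\frac{m^2}{a^2}\Big)\chi+p'F,\label{e2}\\
\mu F&=a^2(pP-p'\chi),\label{e3}\\
F'&=-2hF+\tfrac23p\chi .\label{e4}
\end{align}
Here (\ref{e2}) is the scalar field equation. The Einstein equations (\ref{e3}) and (\ref{e4}) are eqs.~(8b) and (8a) of \cite{FK}, written in proper distance with $H^2$ replaced by $K$. The BCs are $\chi=0$ at a Dirichlet brane, and
\begin{equation}\label{pbc}
P(0)=\tfrac12U_{0,\phi\phi}\,\chi(0)\qquad\text{or}\qquad P(L)=-\tfrac12U_{L,\phi\phi}\,\chi(L)
\end{equation}
at a Neumann brane.

For $\mu\neq0$, eq.~(\ref{e4}) follows by differentiating $a^2$ times (\ref{e3}) and using (\ref{ppp}). The other equations form a first order system for $(\chi,P)$ which is regular even where $p$ or $h$ vanishes. In particular, $\chi$ and $P$ have no common zero for a non-trivial mode. These equations and (\ref{pbc}) say that the quadratic form
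\begin{align}
E_\mu[\chi,F]={}&\int_0^La^4\big[(\chi'-pF)^2+2p'\chi F+(V_{\phi\phi}-4h')\chi^2\big]dy\nonumber\\
&+\mu\int_0^La^2\big(F^2+\tfrac23\chi^2\big)dy+\frac12\sum_{\rm Neumann}a^4U_{i,\phi\phi}\,\chi^2\label{E}
\end{align}
is stationary, with $\chi=0$ imposed at Dirichlet branes. Thus $E_\mu$ vanishes on a mode. The eigenvalues are real, because the form multiplying $\mu$ is positive. An AdS background is linearly stable if all modes have $m^2>-9/4$ \cite{BF}.

\section{Stability of VEV profiles in the absence of brane localized potentials}
We begin with an argument which is common to all BCs. It uses only (\ref{convex}), $K=-1$ and non-negative tensions, that is $h(0)\leq0\leq h(L)$. Under these assumptions the appendix shows that
\begin{align}
a^2|hp|&<\frac{9\sqrt3}{32}&&\text{wherever }hpV_\phi\leq0,\label{A}\\
a^4p'^2&\leq6&&\text{wherever }p'V_\phi<0.\label{B}
\end{align}

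Suppose that there is a non-trivial mode with $m^2\leq-2$, or equivalently $\mu\geq9$. We introduce
\begin{equation}\label{Q}
Q=\chi P-2p\chi F-9hF^2 .
\end{equation}
Using (\ref{bg}) and (\ref{e1})--(\ref{e4}), and eliminating $p'\chi$ by (\ref{e3}), we find
\begin{align*}
a^{-4}(a^4\chi P)'&=P^2+2pPF-\frac{\mu F^2}{a^2}+\Big(V_{\phi\phi}+\frac43p^2-\frac{m^2}{a^2}\Big)\chi^2,\\
a^{-4}(a^4p\chi F)'&=2pPF+\Big(p^2-\frac\mu{a^2}\Big)F^2+2hp\chi F+\frac23p^2\chi^2,\\
a^{-4}(a^4hF^2)'&=\Big(\frac1{a^2}-\frac{p^2}3\Big)F^2+\frac43hp\chi F .
\end{align*}
These combine into $(a^4Q)'=a^4\mathcal R$, where
\begin{equation}\label{R}
\mathcal R=(P-pF)^2+\Big(V_{\phi\phi}-\frac{m^2}{a^2}\Big)\chi^2+\frac{\mu-9}{a^2}F^2-16hp\chi F .
\end{equation}
Only the last term can be negative. We shall check below that each set of BCs implies
\begin{equation}\label{signs}
\chi P\geq0,\ \ Q\geq0\ \ \text{at }y=0,\qquad\chi P\leq0,\ \ Q\leq0\ \ \text{at }y=L .
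\end{equation}
Granting this, let $y_1\in[0,L]$ be a zero of $Q$. We show that $\mathcal R>0$ at all $y\neq y_1$ close to $y_1$. There are four possibilities at $y_1$.

(i) $\chi=0$. Then $P\neq0$ and $P-pF=(1-a^2p^2/\mu)P$. So $\mathcal R(y_1)>0$ unless $a^2p^2=\mu=9$. In that exceptional case $pF=P$, and $Q=0$ gives $h=0$. Moreover $h'=-2/a^2$ and $\chi'=2P$. To leading order the last term of (\ref{R}) is then $64P^2(y-y_1)^2/a^2$, which is positive for $y\neq y_1$.

(ii) $\chi\neq0$ and $hp\chi F\leq0$. Then $\mathcal R(y_1)\geq2\chi^2/a^2>0$.

(iii) $hp\chi F>0$ and $hpV_\phi\leq0$. From $Q=0$ we have
\[
\chi^2(P-pF)^2=(p\chi F+9hF^2)^2\geq36\,hp\chi F^3 .
\]
Put $\eta=|F/\chi|$. The minimum of $36\eta^3-16\eta$ for $\eta\geq0$ is $-64/(9\sqrt3)$. Therefore (\ref{A}) gives
\begin{equation}
\frac{a^2\mathcal R}{\chi^2}\geq2+a^2|hp|\,(36\eta^3-16\eta)>2-\frac{9\sqrt3}{32}\cdot\frac{64}{9\sqrt3}=0 .
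\end{equation}

(iv) $hp\chi F>0$ and $hpV_\phi>0$. We show that this cannot occur. The reflection $y\to L-y$ changes the signs of $h$, $p$, $P$ and $Q$ and preserves all our assumptions, so we may take $h(y_1)>0$. Then $pV_\phi$, $p\chi F$ and $\chi P=2p\chi F+9hF^2$ are positive at $y_1$. By (\ref{mono}), $pV_\phi>0$ on all of $[y_1,L]$, and there
\begin{equation}
\Big(\frac{a^2\chi F}p\Big)'=\frac23a^2\chi^2+\Big(a^2+\frac\mu{p^2}\Big)F^2\geq0 .
\end{equation}
So $p\chi F>0$ on $[y_1,L]$, and $\chi$ has no zero in this interval. By (\ref{signs}), $\chi P$ has a first zero $y_2\in(y_1,L]$, where $P=0$ and $(\chi P)'\leq0$. At $y_2$ eq.~(\ref{e3}) gives $\mu p\chi F=-a^2pp'\chi^2$. Hence $pp'<0$, and so $p'V_\phi<0$. Eqs.~(\ref{e2}) and (\ref{B}) now give the contradiction
\begin{equation}
(\chi P)'=\Big(V_{\phi\phi}+\frac43p^2-\frac{m^2}{a^2}-\frac{a^2p'^2}\mu\Big)\chi^2\geq\Big(2-\frac69\Big)\frac{\chi^2}{a^2}>0 .
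\end{equation}

We have shown that $a^4Q$ increases strictly through each of its zeros. Then $Q(0)\geq0$ forces $Q(L)>0$, contrary to (\ref{signs}). We conclude that {\em no mode with $m^2\leq-2$ can satisfy (\ref{signs})}.

\subsection{$(D,D)$ case}
Here $\chi=0$ at both branes, and (\ref{israel}) gives
\begin{equation}
Q(0)=\tfrac32T_0F(0)^2,\qquad Q(L)=-\tfrac32T_LF(L)^2 .
\end{equation}
So (\ref{signs}) holds, and every $(D,D)$ profile with $T_0,T_L\geq0$ satisfies
\begin{equation}\label{bound}
m^2>-\frac2{\ell^2}.
\end{equation}

Let us see what a turning point does, for any sign of $K$ and of the tensions. Suppose that a non-constant profile has $p(y_*)=0$ with $0<y_*<L$. Then $p'(y_*)\neq0$, since otherwise the first of eqs.~(\ref{bg}) would make $\phi$ constant. Take a smooth function $\xi$ which equals $0$ near $y=0$ and $1$ near $y_*$. Let $(\chi,F)=(p\xi,\xi')$ for $y<y_*$ and $(\chi,F)=(0,0)$ for $y>y_*$. By (\ref{ppp}),
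\[
E_0[\chi,F]=\int_0^{y_*}(a^4pp'\xi^2)'dy=0 .
\]
Adding a small function $\chi_1$ supported near $y_*$ to $\chi$ changes $E_0$ at first order by $2a^4p'\chi_1|_{y_*}$. Thus $E_0$ takes negative values, and so does $E_\mu$ for small $\mu>0$.

For $\mu>0$, minimizing (\ref{E}) over $F$ leaves a regular Sturm-Liouville form in $\chi$. Its lowest eigenvalue is continuous in $\mu$ and positive for large $\mu$. It therefore vanishes at some $\mu>0$, which means that there is a mode with
\begin{equation}\label{turn}
m^2<-4K .
\end{equation}
For $K=0$ this is the instability of \cite{LS}, and it persists for dS branes. In particular, a non-constant profile with $v_0=v_L$ is unstable on flat and dS branes. On AdS branes of non-negative tension its lowest mode has $-2<m^2\ell^2<4$, and it is stable.

We now show that (\ref{bound}) is optimal, even among quadratic potentials. Take $K=-1$ and $V=-6+\frac12(\phi^2-g^2)$ with $g$ large. Consider the solution which is symmetric about a point $y_*$ where $\phi=g$, $p=h=0$ and $a=1$. Put
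\[
t=g(y-y_*),\quad\phi=g+\frac fg,\quad h=\frac Hg,\quad P=g\tilde P,\quad F=g\tilde F,\quad\epsilon=g^{-2}.
\]
With a dot for $d/dt$, the equations become
\begin{gather*}
\dot f=p,\qquad\dot p=1+\epsilon(f-4Hp),\qquad\dot H=a^{-2}-\tfrac13p^2,\qquad\dot a=\epsilon Ha,\\
\dot\chi=\tilde P+p\tilde F,\qquad\mu\tilde F=a^2(p\tilde P-\dot p\chi),\\
\dot{\tilde P}=\dot p\tilde F+\epsilon\big[(1+\tfrac43p^2-m^2a^{-2})\chi-4H\tilde P\big].
\end{gather*}
They are regular at $\epsilon=0$. There the background and the even fluctuation are
\begin{equation}\label{limit}
a=1,\quad p=t,\quad H=t-\frac{t^3}9,\qquad\chi=\mu-t^2,\quad\tilde P=-t,\quad\tilde F=-1 .
\end{equation}
Place Dirichlet branes at $t=\pm\tau$, with tensions $6H(\tau)/g$. At $\epsilon=0$ the value $\chi(\tau)$ changes sign at $\mu=\tau^2$. By continuous dependence on $\epsilon$ and $\mu$, for large $g$ there is an exact mode with
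\begin{equation}
m^2\ell^2\longrightarrow4-\tfrac23\tau^2\qquad(g\to\infty).
\end{equation}
For $\tau<3$ the tensions are positive, and this limit approaches $-2$ as $\tau\to3$. For $\tau>3$ the tensions are negative and (\ref{bound}) fails. For $\tau^2>75/8$ even the BF bound fails, so the assumption on the tensions cannot be dropped.

\subsection{$(D,N)$ and $(N,D)$ cases}
At a Neumann brane with constant $U_i=T_i\geq0$ we have $p=P=0$. Again $\chi P=0$ and $Q=-9hF^2$. Hence (\ref{signs}) holds, and (\ref{bound}) is valid for both mixed cases.

\subsection{$(N,N)$ case}
The bound holds for the same reason. In this case, however, $a^4pV_\phi$ vanishes at both ends. Eq.~(\ref{mono}) then gives $V_\phi=0$ everywhere, so that $(a^4p)'=0$ and $p=0$. The absence of non-trivial $(N,N)$ profiles, found at first order in \cite{TMF}, is therefore exact.

\section{Stability of VEV profiles in the presence of brane localized potentials}
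We now allow $U_i$ to depend on $\phi$ at each Neumann brane. Dirichlet branes are treated as before.

\subsection{$(D,N)$, $(N,D)$ and $(N,N)$ cases}
At a Neumann brane, eqs.~(\ref{israel}), (\ref{neumann}) and (\ref{pbc}) give
\begin{equation}
\chi P=\pm\tfrac12U_{\phi\phi}\chi^2,\qquad Q=\pm\tfrac12\big(U_{\phi\phi}\chi^2-2U_\phi\chi F+3UF^2\big),
\end{equation}
with the upper sign at $y=0$ and the lower sign at $y=L$. Both brackets are non-negative if
\begin{equation}\label{U}
U\geq0,\qquad U_{\phi\phi}\geq0,\qquad U_\phi^2\leq3UU_{\phi\phi}.
\end{equation}
For $U>0$ this says that $(U^{2/3})_{\phi\phi}\geq0$. Thus (\ref{signs}) holds once more, and we obtain our first main result.

\medskip
\noindent{\bf Result 1.} {\em Consider any back-reacted solution with AdS branes and $V_{\phi\phi}\geq0$ along the profile. Suppose that each brane is either a Dirichlet brane of non-negative tension, or a Neumann brane whose potential satisfies (\ref{U}) at the boundary value of $\phi$. Then every scalar mode has $m^2>-2/\ell^2$, and the solution is linearly stable. The constant $-2$ cannot be raised.}
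\medskip

No assumption has been made on the size of the VEV, on the amount of warping or on the shape of the profile.

\subsection{Choice of the brane potential}
Let $T,\lambda\geq0$. The potential $U=T+\lambda(\phi-v)^2$ satisfies (\ref{U}) for all $\phi$. For the quartic potential of \cite{GW,TMF},
\begin{equation}\label{quartic}
U=T+\frac\lambda4(\phi^2-v^2)^2 ,
\end{equation}
we have $U_{\phi\phi}=\lambda(3\phi^2-v^2)$ and
\[
3UU_{\phi\phi}-U_\phi^2=3TU_{\phi\phi}+\frac{\lambda^2}4(\phi^2-v^2)^2(5\phi^2-3v^2).
\]
So (\ref{U}) holds at any coupling if $\phi^2\geq\frac35v^2$ on the brane.

The factor $3$ in (\ref{U}) is also optimal. In the example (\ref{limit}) take $\tau<3$, and use Neumann branes with $U=6H/g$, $U_\phi=-2p(\tau)$ and $3UU_{\phi\phi}=\theta U_\phi^2$, where $\theta>0$. The BC at $t=\tau$ is $\tilde P=-\theta p^2\chi/(9H)$. The same continuity argument gives a mode with
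\begin{equation}
\mu\longrightarrow\tau^2+\frac{9-\tau^2}\theta .
\end{equation}
This violates (\ref{bound}) for every $\theta<1$. For $\theta<24/25$ and small $\tau$ it also violates the BF bound, which is $\mu\leq75/8$.

\section{Existence of VEV profiles and the GW mechanism}
So far the solution was given. We now fix the parameters of the action and ask whether a solution exists, with $L$ and $K$ to be determined. In addition to (\ref{convex}) we assume
\begin{equation}\label{Vass}
V(0)=-6k^2<0,\qquad V_\phi(0)=0,\qquad V_{\phi\phi}(0)=M^2>0 ,
\end{equation}
with $k>0$. To treat the four BCs together, we describe a Dirichlet brane by $U_i(v_i)=T_i$ and $U_i(\phi)=+\infty$ for $\phi\neq v_i$. We assume that
\begin{equation}\label{Uass}
U_0(\phi)\geq0,\qquad U_L(\phi)\geq0,\qquad U_0(\phi)+U_L(\phi)>0\qquad\text{for all }\phi .
\end{equation}
By (\ref{sumrule}), every solution then has AdS branes. Condition (\ref{U}) is not needed in this section.

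\subsection{The critical tension}
For $K=0$, eqs.~(\ref{bg}) have a saddle point at $\phi=p=0$, $h=k$. Its exponents are $(-2\pm\nu)k$, where $\nu=\sqrt{4+M^2/k^2}$. Two trajectories leave this point.

On the one with $\phi>0$ we have $p>0$, since $(a^4p)'=a^4V_\phi$. As long as $h\geq0$ we have $\int p^2dy\leq3k$, so the solution cannot blow up. Also $p'\geq V_\phi-4kp$ with $V_\phi$ positive and non-decreasing, so $p$ stays away from zero as $y$ increases. Since $h'=-p^2/3$, $h$ reaches zero at a finite field value $\phi_+$. The other trajectory defines $\phi_-<0$ in the same way.

Along these trajectories we write $h=W(\phi)$, and we set $W=0$ outside $[\phi_-,\phi_+]$. On this interval $W$ is a superpotential in the sense of \cite{DFGK}, with $p=-3W_\phi$ and
\begin{equation}\label{W}
V=\tfrac92W_\phi^2-6W^2,\qquad W=k-\tfrac16(\nu-2)k\phi^2+O(\phi^3).
\end{equation}
It depends only on $V$ and decreases away from $\phi=0$. Because $V(\phi_\pm)>0$, convexity implies that $W>0$ wherever $V\leq0$.

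Now take any two-brane solution, and let $y_b$ be the smallest point such that $h\geq0$ on $[y_b,L]$. Then $h(y_b)=0$ and $h'(y_b)\geq0$. Eq.~(\ref{hprime}) gives $V\leq0$ at $y_b$, so $h<W(\phi)$ there. Suppose that $h$ first reaches $W(\phi)$ at a later point. Up to that point $\phi$ stays in $[\phi_-,\phi_+]$, because $W>h\geq0$. At that point (\ref{bg}), (\ref{hprime}) and (\ref{W}) give
\begin{equation}
p^2-9W_\phi^2=\frac{12}{a^2}>0,\qquad(h-W)'=-\tfrac14(p+W_\phi)(p+3W_\phi)<0 .
\end{equation}
This is impossible when $h-W$ reaches zero from below. So $h(L)<W(\phi(L))$. The other brane is treated by reflection, and we find that on every solution
\begin{equation}\label{nec}
U_0(\phi(0))<6W(\phi(0)),\qquad U_L(\phi(L))<6W(\phi(L)).
\end{equation}

\subsection{Construction of the vacuum}
Conversely, suppose that there are field values $\phi_0$ and $\phi_L$ such that $U_i(\phi_i)<6W(\phi_i)$. For $L>0$ and $\phi,u\in H^1(0,L)$, with any Dirichlet values imposed on $\phi$, we put $\rho=\frac12\phi'^2+V$ and define
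\begin{gather}
B[u]=\int_0^L\big(\tfrac32u'^2-\rho u^2\big)dy-\frac12\sum_iU_iu^2,\\
I=6\int_0^Lu\,dy-B[u],\qquad J[\phi,L]=\sup_uI .
\end{gather}
For $u=a^2$, $I$ is the reduced action with $K=-1$. Maximizing over the warp factor is the prescription of Douglas \cite{D}, whose effective potential is a positive multiple of $-1/J$. The lowest eigenfunction of $B$ is positive, so its integral is not zero. Hence $J$ is finite exactly when the lowest eigenvalue of $B$ is positive. We shall minimize $J$.

First we show that $J$ is finite somewhere. For any Lipschitz function $w(y)$,
\begin{align}
B[u]={}&\int_0^L\big[\tfrac32(u'-2wu)^2-(3w'+6w^2+\rho)u^2\big]dy\nonumber\\
&+\big(3w-\tfrac12U_L\big)u^2\big|_L+\big(-3w-\tfrac12U_0\big)u^2\big|_0 .\label{square}
\end{align}
Choose $0<\delta<k$ with $U_i(\phi_i)\leq6W(\phi_i)-6\delta$, and a small $\sigma>0$. We build $\phi$ and $w$ from three pieces. On the first, $\phi'=3W_\phi$ and $w=-W+\delta$, and $\phi$ runs from $\phi_0$ until $|\phi|\leq\sigma$. On the last, $\phi'=-3W_\phi$ and $w=W-\delta$, and $\phi$ runs from $|\phi|\leq\sigma$ to $\phi_L$. Either piece may have zero length. On both of them (\ref{W}) gives
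\[
3w'+6w^2+\rho=-6\delta(2W-\delta)\leq-6\delta^2 .
\]
On the middle piece, of length $2/\delta$, we interpolate $\phi$ and $w$ linearly. There
\[
3w'+6w^2+\rho\leq3k\delta+6(k-\delta)^2-6k^2+O(\sigma^2)\leq-3k\delta+O(\sigma^2).
\]
The brane terms in (\ref{square}) are non-negative. For small $\sigma$, therefore, $B$ is positive definite and $J<\infty$.

Next take a minimizing sequence. Since $\rho\geq-6k^2$, the choice $u=1/(2k^2)$ gives $J\geq3L/(2k^2)$, so $L$ is bounded. From $B[1]>0$ we learn that $V(\phi)<0$ somewhere, and that
\begin{equation}
\int_0^L\phi'^2dy+U_0+U_L<12k^2L .
\end{equation}
Hence $\phi$ is uniformly bounded. If $L$ tended to zero, a subsequence of the profiles would tend to a constant at which $U_0+U_L=0$, contrary to (\ref{Uass}). After rescaling $y$ to the unit interval, a subsequence of $\phi$ thus converges weakly in $H^1$ and uniformly, while $L$ has a positive limit. For each fixed $u$, $I$ is lower semicontinuous under this convergence. The same is true of the supremum $J$, so the minimum is attained.

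At the minimum $B$ is positive definite. The maximizing $u$ is unique, depends smoothly on $(\phi,L)$ and satisfies
\begin{equation}\label{ueq}
u''+\tfrac23\rho u=-2,\qquad3u'=-U_0u\ \text{ at }0,\qquad3u'=U_Lu\ \text{ at }L .
\end{equation}
Replacing $u$ by $|u|$ does not lower $I$, so $u\geq0$. At a zero of $u$ we would have $u'=0$, and (\ref{ueq}) would make $u$ negative nearby. Hence $u=a^2>0$.

Changes of $L$ can be described by a line element $N(y)dy$, for which
\begin{equation}\label{IN}
I=\int\Big[\frac{a^4}N\big(\tfrac12p^2-6h^2\big)+N(a^4V+6a^2)\Big]dy+\frac12\sum_ia^4U_i .
\end{equation}
At the minimum of $J$ this is stationary in $\phi$ and $N$ as well as in $a$. Varying $\phi$ gives the first of eqs.~(\ref{bg}) and (\ref{neumann}), and with (\ref{ueq}) it follows that $\phi$ and $a$ are smooth. Varying $N$ gives the third of eqs.~(\ref{bg}). Then (\ref{ueq}) gives the second one and (\ref{israel}). We have obtained a back-reacted solution with $K=-1$.

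\subsection{Absence of tachyons}
In (\ref{IN}) put $a\to ae^{s\psi}$, $N=e^{sn}$ and $\phi\to\phi+s\chi$. The second derivative at $s=0$ is
\begin{align*}
\delta^2I=\int a^4\Big[&(4\psi-n)^2\big(\tfrac12p^2-6h^2\big)+2(4\psi-n)(p\chi'-12h\psi')+\chi'^2-12\psi'^2\\
&+(4\psi+n)^2V+2(4\psi+n)V_\phi\chi+V_{\phi\phi}\chi^2+\frac6{a^2}(2\psi+n)^2\Big]dy\\
&+\sum_ia^4\big(8U_i\psi^2+4U_{i,\phi}\psi\chi+\tfrac12U_{i,\phi\phi}\chi^2\big),
\end{align*}
where the brane terms containing $\chi$ are absent at a Dirichlet brane. We integrate the terms $-48a^4h(\psi^2)'$ and $8\psi(a^4p\chi)'$ by parts. The surface terms cancel the first two brane terms, and (\ref{bg}) reduces the rest to
\begin{equation}
\delta^2I=E_6[\chi,n]-\int\Big[12a^4\big(\psi'-hn+\tfrac13p\chi\big)^2+6a^2(2\psi+n)^2\Big]dy .
\end{equation}
The second variation of $J$ is the maximum of this expression over $\psi$, and it is non-negative at the minimum of $J$. So $E_6[\chi,n]\geq0$ for all admissible $\chi$ and $n$. For a mode with $\mu\neq0$ we have $E_\mu[\chi,F]=0$ and $6-\mu=\frac32m^2$, whence
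\begin{equation}
0\leq E_6[\chi,F]=m^2\int_0^La^2\big(\chi^2+\tfrac32F^2\big)dy .
\end{equation}
The remaining value $\mu=0$ corresponds to $m^2=4$. Together with (\ref{nec}), this proves our second main result.

\medskip
\noindent{\bf Result 2.} {\em Assume (\ref{convex}), (\ref{Vass}) and (\ref{Uass}). For each of the four BCs, a back-reacted solution with maximally symmetric branes exists if and only if}
\begin{equation}\label{iff}
\inf_\phi\,[U_i(\phi)-6W(\phi)]<0\qquad\text{for }i=0\text{ and }i=L .
\end{equation}
{\em When this holds, there is a solution with finite modulus $L$ for which every scalar mode has $m^2\geq0$.}
\medskip

For Dirichlet branes the condition is
\begin{equation}\label{DDiff}
T_0<6W(v_0),\qquad T_L<6W(v_L).
\end{equation}
At $v_i=0$ it reduces to the known condition $T_i<6k$ of the model without a scalar \cite{KR,KMP}. A non-zero VEV lowers the critical tension. If $v_i$ lies outside $(\phi_-,\phi_+)$, there is no vacuum for any non-negative tensions. This restriction on the Dirichlet GW mechanism cannot be seen when the back reaction is neglected.

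Finally, for the quartic potential (\ref{quartic}), eq.~(\ref{nec}) gives $\lambda(\phi^2-v^2)^2<4(6k-T)$ on the brane. The condition $\phi^2\geq\frac35v^2$ of section 4 is therefore automatic if
\begin{equation}\label{lam}
\lambda v^4\geq25\,(6k-T).
\end{equation}
If (\ref{lam}) holds at each quartic brane, every solution is linearly stable.

\section{Conclusions}
We have studied a bulk scalar with a convex potential in the generalized RS model, keeping the brane curvature and the back reaction exactly. Our findings are the following.

(1) If both tensions are non-negative, every profile with Dirichlet or Neumann BCs has $m^2>-2/\ell^2$ and is linearly stable. The bound is optimal.

(2) The same holds with brane potentials for which $U^{2/3}$ is convex. For the quartic GW potentials, the finite coupling (\ref{lam}) is sufficient.

(3) A profile with a turning point always has a mode with $m^2<-4K$. It is unstable on flat and dS branes, whereas it is stable on the AdS branes of (1) and (2).

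(4) A back-reacted vacuum with non-negative tensions exists exactly when each brane lies below the critical tension $6W$, in the sense of (\ref{iff}). There is then a vacuum without tachyons.

Our stability statements are linear, and we have not shown that the vacuum is unique. We have also used one real scalar. For the complex field of \cite{TMF} with a real VEV, the fluctuation $f$ of the imaginary part decouples and obeys $-(a^4f')'+M^2a^4f=m^2a^2f$. Without brane potentials this gives $m^2>0$. At a quartic brane $f$ satisfies the same BC as $\phi$, which solves this equation with $m^2=0$. Hence $m^2\geq0$ in that case too, provided $\phi$ has no zero. For several scalars with independent profiles, step (iv) of section 3 does not carry over, and it would be interesting to know whether the bound survives.

\section*{Appendix: Two inequalities for the background}
We assume $K=-1$, $V_{\phi\phi}\geq0$ and $h(0)\leq0\leq h(L)$. We write $x=a|p|$, so that $a^2h'=1-x^2/3$.

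\medskip
\noindent{\bf The inequality (\ref{A})}

\medskip
Let $hpV_\phi\leq0$ at $y_1$. We may assume that $hp\neq0$ there and, after a reflection, that $h<0$ and $pV_\phi\geq0$. Since $h(L)\geq0$, $h$ has a first zero $y_2>y_1$. By (\ref{mono}), $(a^8p^2)'=2a^8pV_\phi\geq0$ on $[y_1,y_2]$. On this interval we use the increasing variable $q=a(y_1)^2/a^2$, and we define $z>0$ by $x(y_1)^2=3z^3$. Then $x^2\geq3z^3q^3$. Integrating $(h^2)'=2hh'$ with $dq=-2hq\,dy$ gives
\begin{equation}
a^2h^2\big|_{y_1}=\int_1^{q(y_2)}\Big(1-\frac{x^2}3\Big)dq\leq\int_1^{q(y_2)}(1-z^3q^3)\,dq .
\end{equation}
The left side is positive, so $z<1$. The last integral is largest when its upper limit is $1/z$, where it equals $(3-4z+z^4)/(4z)$. Therefore
\begin{equation}
a^4h^2p^2\big|_{y_1}\leq\tfrac34\,z^2(1-z)^2(3+2z+z^2).
\end{equation}
For $z\leq3/4$ we have $z^2(1-z)^2\leq1/16$ and $3+2z+z^2\leq81/16$, and equality cannot hold in both. For $3/4\leq z<1$ these factors are at most $9/256$ and $6$. In either case $a^4h^2p^2<243/1024$, which is (\ref{A}).

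\medskip
\noindent{\bf The inequality (\ref{B})}

\medskip
Let $p'V_\phi<0$ at $y_1$. Then $4hpV_\phi>V_\phi^2$. Using $y\to L-y$ and $\phi\to-\phi$, we may assume that $h$, $p$ and $V_\phi$ are all positive at $y_1$. Let $(y_0,y_1]$ be the largest interval ending at $y_1$ on which they are all positive. Because $h(0)\leq0$, one of them vanishes at $y_0$, and (\ref{A}) applies there.

Put $r=-a^2p'=a^2(4hp-V_\phi)$. Then $r\leq4ahx$ on $[y_0,y_1]$, and $r(y_0)<9\sqrt3/8<\sqrt6$. At the points of $(y_0,y_1]$ where $r>0$, eq.~(\ref{ppp}) gives
\begin{equation}
ar'=-2ahr+4x\Big(1-\frac{x^2}3\Big)-a^2V_{\phi\phi}\,x\leq\frac{8x^2(1-x^2/3)-r^2}{2x}\leq\frac{6-r^2}{2x}.
\end{equation}
So $r$ cannot rise above $\sqrt6$. Since $r(y_1)>0$, this proves (\ref{B}).

\end{document}
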